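\documentclass{article}

\usepackage{amsmath, amssymb}

\def\>{\ensuremath{\rangle}}
\def\<{\ensuremath{\langle}}
\def\h{\ensuremath{\mathcal{H}}}
\def\K{\ensuremath{\mathcal{K}}}
\def\n{\ensuremath{\mathcal{N}}}
\def\F{\ensuremath{\mathcal{F}}}
\def\s{\ensuremath{\mathcal{S}}}
\def\A{\ensuremath{\mathcal{A}}}
\def\B{\ensuremath{\mathcal{B}}}
\def\C{\ensuremath{\mathcal{C}}}
\def\E{\ensuremath{\mathcal{E}}}
\def\m{\ensuremath{\mathcal{M}}}
\def\ch{\h_1\otimes \cdots\otimes \h_n}
\def\i{\ensuremath{{\rm i}}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Sch}{{\rm Sch}}
\newcommand{\re}{{\rm Re}}

\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Locally undetermined states among all states, a dichotomy for families of reduced states, and an application in distributed consensus}
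\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multipartite pure state can be the only pure state with certain reduced states and still share them with a mixed state. This paper decides for which families of subsystems this happens. Join two subsystems of the family when together they contain all the parties. If the resulting graph is connected, then in arbitrary local dimensions a pure state is determined among all states if and only if it is determined among pure states, if and only if it has no nontrivial generalized Schmidt decomposition. We describe all the states, pure or mixed, with the same reduced states, and we obtain a polynomial-time test. If the graph is disconnected and the family does not split the parties into independent groups, then the two kinds of determinability differ, and deciding determinability among pure states is coNP-hard. For the $k$-party reduced states of $n$ parties, $2\leq k<n$, the first alternative holds exactly when $k>n/2$. The case $k=n-1$ answers a question of Feng, Duan and Ying. As an application, we identify the irreducible $n$-party correlation of any pure state of $n\geq 3$ parties with the largest entropy of a value on which the parties can agree without communication.
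\end{abstract}

\section{Introduction}

An entangled state carries information that none of its single particles reveals. How many particles have to be examined together before this information appears is a basic question of entanglement theory. It also has a practical side, since tomography and certification of large systems often rely on reduced states alone.

Linden, Popescu and Wootters \cite{LPW02} proposed to measure the irreducible $n$-party correlation of a state by how much its entropy can be raised while its $(n-1)$-party reduced states are kept fixed. For pure states such correlation is rare. Almost every pure state is determined by reduced states of slightly more than half of the parties \cite{LW02,Di04,JL05,HCLZ17}, and among pure states half of the parties suffice \cite{WHG17,ZSZ24}. These results leave the exceptional states undescribed. Walck and Lyons found them for qubits and $(n-1)$-party reduced states: they are the generalized GHZ states, whether the competing states are pure \cite{WL08} or mixed \cite{WL09}. Feng, Duan and Ying \cite{FDY08} treated arbitrary local dimensions. They proved that a pure state shares its $(n-1)$-party reduced states with another \emph{pure} state exactly when it has a nontrivial generalized Schmidt decomposition, and they left the case of mixed competitors open.

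The two notions involved are now called UDP and UDA, for `uniquely determined among pure states' and `among all states' \cite{CDJ13}. They are not the same in general. Xin \emph{et al.} \cite{Xin17} exhibited four-qubit states that are UDP but not UDA by their two-party reduced states. Other work shows that extreme points of the set of fermionic $k$-body reduced states have unique preimages when $2k\geq n$ \cite{CJR12}, confines the competitors to a subspace fixed by the supports of the reduced states \cite{KJTV19}, proves that UDA is robust \cite{YSCZ26}, and gives rank and range criteria for mixed states \cite{QQC26}. To our knowledge it has remained open whether UDP implies UDA for all pure states even for three qudits and their two-party reduced states.

The purpose of this paper is to settle the question for every family of subsystems. The answer depends on one graph attached to the family. When the graph is connected, we describe all the states compatible with a given pure state, and show that UDP, UDA and the absence of a generalized Schmidt decomposition are equivalent (Theorem \ref{thm-main}). This strengthens the characterization of \cite{FDY08} in two ways: the competitors may be mixed, and the $(n-1)$-party reduced states may be replaced by the $k$-party ones for any $k>n/2$. When the graph is disconnected, we show that, apart from a trivial splitting of the parties, UDP does not imply UDA and is coNP-hard to decide (Theorems \ref{thm-network} and \ref{thm-dichotomy}).

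Several of our tools come from elsewhere. The algebra of Section 2 adapts the centroid, or 111-algebra, of a tensor, which is known to be commutative for concise tensors of order at least three \cite{BMW18,JLP22}. Lemma \ref{lem-kraus} belongs to the theory of channels that preserve given states, and for a family of just two subsystems Theorem \ref{thm-main} is essentially the Koashi--Imoto decomposition \cite{KI02}. The construction in Section 4 uses a Shor-type code \cite{Sh95} and history states in the manner of Kitaev \cite{KSV02}, and the reduction to a cycle follows an idea of Saxe \cite{Sa79}.

Local determinability is also tied to distributed consensus. D'Hondt and Panangaden \cite{DP06} showed that GHZ-like states are the resource for exact consensus in anonymous networks. In \cite{FDY08} this was extended to general networks without ancillas, where the resource is any locally undetermined state. In Section 5 we allow ancillas and groups of agents, and find how much randomness can be agreed on.

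\section{Generalized Schmidt decomposition relative to a family of subsystems}

Let $\n=\{1,\dots,n\}$ and $\h=\ch$, with all $\h_i$ finite-dimensional. For $S\subseteq\n$ we write $\bar S=\n\setminus S$ and $\h_S=\bigotimes_{i\in S}\h_i$. For a pure state $|\psi\>\in\h$, we let $\rho^\psi_S$ be its reduced state on $S$ and put $\K_S=\supp(\rho^\psi_S)$. The algebra of operators on a space $\K$ is $B(\K)$, and identity factors are omitted.

Throughout, $\F$ is a family of at least two subsets of $\n$ that cover $\n$, none of which contains another. These are the subsystems whose reduced states are known. We let $\s=\{\bar F: F\in\F\}$ be the family of sets that are traced out.

\begin{definition}
The disjointness graph $\Gamma$ of $\F$ has vertex set $\s$, and $S,T\in\s$ are adjacent if $S\cap T=\emptyset$.
\end{definition}

Suppose $\F$ consists of all the $k$-element sets, $2\leq k<n$. If $k<n/2$ then $\Gamma$ has no edges, and if $k=n/2$ it is a perfect matching. In both cases it is disconnected. If $k>n/2$, two vertices that differ by exchanging one party have a common neighbour. Any two vertices, adjacent ones included, are then joined by a walk of even length, so $\Gamma$ is connected and not bipartite. The same argument applies to the $n$ windows of $k>n/2$ consecutive parties on a ring.

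\begin{definition}\label{def-schmidt}
A family $\{P_j^S: S\in\s;\ j=1,\dots,L\}$ is a family of Schmidt projectors of $|\psi\>$ relative to $\F$ if
\begin{enumerate}
\item for each $S$, the $P_j^S$ are pairwise orthogonal projectors on $\h_S$,
\item for each $j$, the vector $|\psi_j\>=P_j^S|\psi\>$ is nonzero and does not depend on $S$,
\item $|\psi\>=\sum_{j=1}^L|\psi_j\>$.
\end{enumerate}
The largest possible $L$ is denoted by $\Sch_\F(\psi)$.
\end{definition}

When $\s$ consists of all the singletons, this is equivalent to the definition in \cite{FDY08}.

For the rest of this section we assume that $\Gamma$ is connected, so that every vertex has a neighbour. We regard $B(\K_S)$ as a set of operators on $\h_S$ by extending with zero. The ordinary Schmidt decomposition across $S$ and $\bar S$ gives two facts.
\begin{itemize}
\item[(F1)] The map $X\mapsto X|\psi\>$ is a bijection from $B(\K_S)$ onto $\K_S\otimes\K_{\bar S}$.
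\item[(F2)] For $X\in B(\K_S)$ we have $\tr_S(X|\psi\>\<\psi|X^\dag)=\tr_S(X^\dag X|\psi\>\<\psi|)$, and the map $Z\mapsto\tr_S(Z|\psi\>\<\psi|)$ is injective on $B(\K_S)$.
\end{itemize}
Let
$$\A=\{X=(X_S)_{S\in\s}: X_S\in B(\K_S),\ X_S|\psi\> \mbox{ does not depend on } S\},$$
and write $X|\psi\>$ for the common vector. By (F1), any one component of $X$ determines $X$. If $\Gamma$ is bipartite, let $\s_+$ and $\s_-$ be its two sides. Otherwise put $\s_+=\s$ and $\s_-=\emptyset$.

\begin{proposition}\label{prop-algebra}
The space $\A$ is a unital algebra under the product
$$(XY)_S=X_SY_S\quad (S\in\s_+),\qquad (XY)_S=Y_SX_S\quad (S\in\s_-).$$
If $\Gamma$ is not bipartite, then $\A$ is commutative.
\end{proposition}
{\it Proof.} If $S$ and $T$ are adjacent, operators on $S$ commute with operators on $T$. So for $X,Y\in\A$,
\begin{equation}\label{eq-reverse}
X_SY_S|\psi\>=X_SY_T|\psi\>=Y_TX_S|\psi\>=Y_TX_T|\psi\>.
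\end{equation}
In the bipartite case this says that $(XY)_S|\psi\>$ is the same at both ends of every edge, and hence at all vertices. In the other case every $S$ lies on a closed walk of odd length. Applying Eq.(\ref{eq-reverse}) along it gives $X_SY_S|\psi\>=Y_SX_S|\psi\>$, so $X_SY_S=Y_SX_S$ by (F1). Then Eq.(\ref{eq-reverse}) again shows that $XY\in\A$. \hfill $\Box$

\vspace{1em}

The algebra $\A$ need not be closed under adjoints. For the three-qubit W state and its two-party reduced states, for instance, it contains the triple with all components $|0\>\<1|$, but not the adjoint triple. We call a unital subalgebra $\B\subseteq\A$ \emph{self-adjoint} if $\B_S=\{X_S:X\in\B\}$ is closed under adjoints for every $S$. The algebra generated by self-adjoint subalgebras is self-adjoint, so there is a largest one. We denote it by $\m$ and put
$$W=\{X|\psi\>:X\in\m\}.$$

\begin{proposition}\label{prop-structure}
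There are integers $m_l\geq1$, numbers $\lambda_{la}>0$, and an orthonormal basis $\{|l,a,b\>:1\leq a,b\leq m_l\}$ identifying $W$ with $\bigoplus_l\mathbb{C}^{m_l}\otimes\mathbb{C}^{m_l}$, such that
\begin{equation}\label{eq-normal}
|\psi\>=\sum_l\sum_{a=1}^{m_l}\sqrt{\lambda_{la}}\,|l,a,a\>.
\end{equation}
Each $\m_S$ leaves $W$ invariant and acts faithfully on it, as
$$\mathcal{L}=\bigoplus_lB(\mathbb{C}^{m_l})\otimes I\quad\mbox{if } S\in\s_+,\qquad
\mathcal{R}=\bigoplus_lI\otimes B(\mathbb{C}^{m_l})\quad\mbox{if } S\in\s_-.$$
Furthermore, $\Sch_\F(\psi)=\sum_lm_l$. If $\Gamma$ is not bipartite, then every $m_l$ equals $1$, and the vectors $|\psi_j\>$ of any family of Schmidt projectors are obtained by grouping the terms of Eq.(\ref{eq-normal}).
\end{proposition}
{\it Proof.} Fix $S_0\in\s_+$. Then $\m$ is isomorphic to $\m_{S_0}$, which is a finite-dimensional $*$-algebra and hence a direct sum of full matrix algebras, of sizes $m_l$ say. The state $X\mapsto\<\psi|X|\psi\>$ on $\m_{S_0}$ is faithful by (F1). We may therefore choose matrix units $E^l_{ab}$ with $\<\psi|E^l_{ab}|\psi\>=\lambda_{la}\delta_{ab}$ and $\lambda_{la}>0$, and we regard them as elements of $\m$. The vectors
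$$|l,a,b\>=\lambda_{lb}^{-1/2}E^l_{ab}|\psi\>$$
form an orthonormal basis of $W$, and $\sum_{l,a}E^l_{aa}=I$ gives Eq.(\ref{eq-normal}).

For $X,Y\in\m$, the operator $X_S$ maps $Y|\psi\>$ to $(XY)|\psi\>$ if $S\in\s_+$, and to $(YX)|\psi\>$ if $S\in\s_-$. So $(E^l_{cd})_S$ annihilates the blocks of $W$ other than the $l$th, and
$$(E^l_{cd})_S|l,a,b\>=\left\{\begin{array}{ll}
\delta_{da}\,|l,c,b\>, & S\in\s_+,\\[1mm]
\delta_{bc}\sqrt{\lambda_{ld}/\lambda_{lb}}\;|l,a,d\>, & S\in\s_-.
\end{array}\right.$$
This identifies the actions with $\mathcal{L}$ and $\mathcal{R}$. They are faithful by (F1), and they preserve adjoints because $\m_S$ is closed under adjoints and leaves $W$ invariant. In both cases $(E^l_{aa})_S$ acts on $W$ as an orthogonal projector, so it is itself one. Hence the $(E^l_{aa})_S$ are Schmidt projectors, and $\Sch_\F(\psi)\geq\sum_lm_l$.

Conversely, let $\{P^S_j\}$ be Schmidt projectors. For a neighbour $T$ of $S$ we have $P^S_j|\psi\>=P^T_j|\psi\>\in\K_S\otimes\h_{\bar S}$, so $P^S_j$ preserves $\K_S$. The restrictions to the spaces $\K_S$ are nonzero, pairwise orthogonal projectors with sum $I$. They span a self-adjoint subalgebra of $\A$, and so lie in $\m$. This gives $L\leq\sum_lm_l$. If $\Gamma$ is not bipartite, then $\m$ is commutative, so $m_l=1$ and every idempotent of $\m$ is a sum of some of the $E^l_{11}$. \hfill $\Box$

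\vspace{1em}

For single parties, the uniqueness of the finest decomposition is also proved in \cite{Gu26}.

\section{Characterization of locally undetermined states}

\begin{definition}
Let $R(\psi)$ be the set of all density operators $\rho$ on $\h$ such that $\tr_S\,\rho=\tr_S|\psi\>\<\psi|$ for every $S\in\s$. The state $|\psi\>$ is UDA if $|\psi\>\<\psi|$ is the only element of $R(\psi)$, and UDP if it is the only pure element.
\end{definition}

Unlike the set with the same name in \cite{FDY08}, our $R(\psi)$ includes mixed states. To control them we need the following standard fact, whose proof we include.

\begin{lemma}\label{lem-kraus}
Let $A_s$ be finitely many operators on a finite-dimensional space $\K$, and let $\tau$ be positive definite. If $\sum_sA_s^\dag A_s=I$ and $\sum_sA_s\tau A_s^\dag=\tau$, then the unital algebra generated by the $A_s$ is closed under adjoints.
\end{lemma}
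{\it Proof.} Let $P$ project onto a subspace invariant under all the $A_s$, and let $Q=I-P$. Since $QA_sP=0$,
$$\sum_sA_s^\dag QA_s=\sum_sQA_s^\dag QA_sQ=Q-\sum_s(PA_sQ)^\dag(PA_sQ).$$
Multiply by $\tau$ and take the trace. The left side gives $\tr(\tau Q)$, so $PA_sQ=0$ for all $s$. Thus the subspace is also invariant under the $A_s^\dag$.

Now let the $A_s$ and $\tau$ act by left multiplication on the Hilbert--Schmidt space $B(\K)$, where they satisfy the same hypotheses. The algebra generated by the $A_s$ is an invariant subspace containing $I$. By the first paragraph it contains $A_s^\dag I$. \hfill $\Box$

\begin{theorem}\label{thm-main}
Suppose $\Gamma$ is connected, and let $|\psi\>$ be any pure state, written as in Eq.(\ref{eq-normal}). A density operator $\rho$ belongs to $R(\psi)$ if and only if it is supported on $W=\bigoplus_l\mathbb{C}^{m_l}\otimes\mathbb{C}^{m_l}$ and, for each $l$, both partial traces of its $l$th diagonal block equal ${\rm diag}(\lambda_{l1},\dots,\lambda_{lm_l})$. Furthermore,
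$$|\psi\>\mbox{ is UDP}\iff|\psi\>\mbox{ is UDA}\iff \Sch_\F(\psi)=1.$$
\end{theorem}
{\it Proof.} Let $\rho=\sum_s|\phi_s\>\<\phi_s|\in R(\psi)$, and fix $S\in\s$ with a neighbour $T$. Since $S\subseteq\bar T$, the state $\rho$ agrees with $|\psi\>$ not only on $\bar S$ but also on $S$. Hence each $|\phi_s\>$ lies in $\K_S\otimes\K_{\bar S}$, and by (F1) it equals $A^s_S|\psi\>$ for a unique $A^s_S\in B(\K_S)$. This holds for all $S$, so $A^s=(A^s_S)_S$ belongs to $\A$. By (F2), agreement on $\bar S$ is equivalent to
\begin{equation}\label{eq-tp}
\sum_s(A^s_S)^\dag A^s_S=I,
\end{equation}
while agreement on $S$ says that $\sum_sA^s_S\,\rho^\psi_S\,(A^s_S)^\dag=\rho^\psi_S$. As $\rho^\psi_S$ is positive definite on $\K_S$, Lemma \ref{lem-kraus} applies at every $S$. The subalgebra of $\A$ generated by the $A^s$ is therefore self-adjoint. Hence $A^s\in\m$, and $\rho$ is supported on $W$.

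Now take any $\rho$ supported on $W$ and write it as $\sum_sA^s|\psi\>\<\psi|(A^s)^\dag$ with $A^s\in\m$. It lies in $R(\psi)$ if and only if Eq.(\ref{eq-tp}) holds for all $S$, that is, if and only if the Hermitian operators $Z_S=\sum_s(A^s_S)^\dag A^s_S-I\in\m_S$ all vanish. Let $S\in\s_+$. We have $Z_S|\psi\>\in W=\mathcal{R}|\psi\>$, so by (F1), $Z_S=0$ if and only if $\<\psi|Z_SY|\psi\>=0$ for all $Y\in\mathcal{R}$. Since $Y$ commutes with $\m_S$ on $W$,
$$\<\psi|Z_SY|\psi\>=\tr(\rho Y)-\<\psi|Y|\psi\>.$$
Thus the vertices in $\s_+$ require exactly that $\rho$ and $|\psi\>$ agree on $\mathcal{R}$. In the same way, those in $\s_-$ require that they agree on $\mathcal{L}$. If $\s_-$ is empty, then $\mathcal{L}=\mathcal{R}$. In either case we obtain the stated conditions on the partial traces.

If $\Sch_\F(\psi)=1$, then $W$ is one-dimensional, so $|\psi\>$ is UDA and hence UDP. If $\Sch_\F(\psi)>1$, then Eq.(\ref{eq-normal}) has at least two terms, and changing the sign of one gives a different pure state in $R(\psi)$. \hfill $\Box$

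\vspace{1em}

The description is simplest when $\Gamma$ has an odd cycle. Let $\E_L$ be the set of $L\times L$ complex correlation matrices, that is, positive semidefinite matrices with unit diagonal.

\begin{corollary}\label{cor-elliptope}
Suppose $\Gamma$ is connected and not bipartite, as it is for the $k$-party reduced states with $n/2<k<n$. Let $|\psi\>=\sum_{j=1}^L|\psi_j\>$ be the unique decomposition as in Definition \ref{def-schmidt} with $L=\Sch_\F(\psi)$, and let $p_j=\<\psi_j|\psi_j\>$. Then
$$R(\psi)=\left\{\sum_{j,j'=1}^LC_{jj'}|\psi_j\>\<\psi_{j'}|: C\in\E_L\right\},$$
and the largest von Neumann entropy of a state in $R(\psi)$ is $H(p)=-\sum_jp_j\log p_j$.
\end{corollary}
{\it Proof.} All the $m_l$ equal $1$, so Theorem \ref{thm-main} fixes the diagonal of $\rho$ in the orthogonal basis $\{|\psi_j\>\}$ and nothing else. Removing the off-diagonal entries does not decrease the entropy, so $C=I$ gives the maximum. \hfill $\Box$

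\vspace{1em}

For $k=n-1$ and $n\geq3$, Corollary \ref{cor-elliptope} solves the first of the two problems posed at the end of \cite{FDY08}. It also evaluates the irreducible $n$-party correlation of \cite{LPW02}, for every pure state, as $H(p)$. The pure states found in \cite{FDY08} correspond to the matrices $C$ of rank one. They do not account for all of $R(\psi)$ even after mixing, since $\E_L$ has extreme points of rank two when $L\geq4$ \cite{LT94}.

There is no need to find the Schmidt projectors in order to apply Theorem \ref{thm-main}.

\begin{corollary}\label{cor-test}
Suppose $\Gamma$ is connected. Then $|\psi\>$ is UDA if and only if every solution of the real linear system
$$X_S=X_S^\dag\in B(\h_S),\qquad X_S|\psi\>=X_T|\psi\>,\qquad \<\psi|X_S|\psi\>=0\qquad(S,T\in\s)$$
has $X_S|\psi\>=0$. For a vector with entries in $\mathbb{Q}(\i)$, this can be decided in time polynomial in $|\F|$ and the length of the input.
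\end{corollary}
{\it Proof.} If there are Schmidt projectors with $L\geq2$, then $X_S=P^S_1-\<\psi_1|\psi_1\>I$ is a solution with $X_S|\psi\>\neq0$. Conversely, take such a solution. Then $|\psi\>$ is not an eigenvector of $X_S$. For adjacent $S$ and $T$, induction gives $X_S^m|\psi\>=X_T^m|\psi\>$ for all $m$. So for each real number $x$, the component of $|\psi\>$ in the $x$-eigenspace of $X_S$ does not depend on $S$. The spectral projectors with nonzero components are Schmidt projectors with $L\geq2$. The system does not depend on the normalization of $|\psi\>$ and is solved by Gaussian elimination. \hfill $\Box$

\section{Families with a disconnected graph}

We now show that connectivity is necessary. Call $\F$ \emph{linked} if $\n$ cannot be split into two nonempty parts so that each member of $\F$ lies in one of them. If there is such a splitting, a UDP state must be a product across it, since otherwise a sign in its Schmidt decomposition could be changed. The problem then separates into one for each part, so nothing is lost by considering linked families.

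For $k$-party reduced states, qubits already give a counterexample. The case $n=4$ of the following statement is due to \cite{Xin17}, with different states.

\begin{proposition}\label{prop-qubit}
For all $2\leq k\leq n/2$ there is an $n$-qubit state that is UDP but not UDA by its $k$-party reduced states.
\end{proposition}
{\it Proof.} Write $|xy\>=|x\>^{\otimes k}|y\>^{\otimes k}|0\>^{\otimes(n-2k)}$ for $x,y\in\{0,1\}$, and let
$$|\psi\>=\tfrac{1}{\sqrt7}\big(2|00\>+|01\>+|10\>-|11\>\big).$$
The two-party reduced states confine any $\rho\in R(\psi)$ to the span of the $|xy\>$ and fix its diagonal. The reduced states on the first and the second block of $k$ qubits add the conditions
$$\rho_{00,10}+\rho_{01,11}=\tfrac17,\qquad\rho_{00,01}+\rho_{10,11}=\tfrac17.$$
Any other set of $k$ qubits omits a qubit of each block and sees only the diagonal. If $\rho$ is pure, the two terms in each sum have moduli $2/7$ and $1/7$, so they equal $2/7$ and $-1/7$. This gives $\rho=|\psi\>\<\psi|$. On the other hand, let $|\phi\>$ be $|\psi\>$ with the last sign reversed, and let $\delta$ be the diagonal part of $|\psi\>\<\psi|$. The mixed state $\frac13|\phi\>\<\phi|+\frac23\delta$ meets all the conditions. \hfill $\Box$

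\vspace{1em}

For general families we prove more. In Corollary \ref{cor-elliptope} the matrix $C$ is unconstrained. When $\Gamma$ is disconnected, a real linear condition can be imposed on any chosen set of its off-diagonal entries.

\begin{theorem}\label{thm-network}
Suppose $\F$ is linked and $\Gamma$ is disconnected. Take a simple graph on $\{1,\dots,N\}$ without isolated vertices, orient its edges, and give each edge $e=(a,b)$ a complex weight $w_e$ of modulus one. Then there are local spaces and nonzero orthogonal vectors $|\Psi_1\>,\dots,|\Psi_N\>$ such that, with $\nu=\sum_a\<\Psi_a|\Psi_a\>$ and $|\psi\>=\nu^{-1/2}\sum_a|\Psi_a\>$,
$$R(\psi)=\left\{\frac1\nu\sum_{a,b}C_{ab}|\Psi_a\>\<\Psi_b|:\ C\in\E_N,\ \ \re(w_eC_{ab})=\re\,w_e\mbox{ for all } e=(a,b)\right\}.$$
\end{theorem}

Below, an operator is \emph{local} if it acts on a single member of $\F$. We first construct two vectors whose coherence is locally visible only through its real part. This is where disconnectedness is used.

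\begin{lemma}\label{lem-gadget}
Suppose $\F$ is linked and $\Gamma$ is disconnected. There are a member $G\in\F$, local spaces, and four nonzero vectors $|\chi_j\>$, $j\in\{0,1\}^2$, with entries $0$ and $1$, such that the following hold.
\begin{enumerate}
\item[(a)] $|\chi_{00}\>$ spans the common kernel of a set of local operators, and $|\chi_j\>=\bigotimes_iU_{j,i}|\chi_{00}\>$ for permutation matrices $U_{j,i}$ acting on the single parties.
\item[(b)] There is a projective measurement $\{Q_j\}$ on $G$ with $Q_j|\chi_j\>=|\chi_j\>$ for all $j$, and there is another such measurement on $\bar G$.
\item[(c)] Let $|\eta_0\>=|\chi_{00}\>+|\chi_{11}\>$ and $|\eta_1\>=|\chi_{01}\>+|\chi_{10}\>$. Then $\<\eta_1|O|\eta_0\>$ is real for every local Hermitian $O$, and nonzero for some such $O$.
\end{enumerate}
\end{lemma}
{\it Proof.} Choose a connected component $\C$ of $\Gamma$, and define families $\C_1,\C_2$ and the set $G$ as follows.
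\begin{itemize}
\item If $\C$ is not bipartite, let $\C_1=\C_2=\C$. If it is bipartite and has an edge, let $\C_1$ and $\C_2$ be its sides. In both cases let $G$ be the complement of any vertex outside $\C$.
\item If $\C=\{S_0\}$, let $\C_1=\{S_0\}$ and $\C_2=\{\bar S_0\}$. Let $G$ be a member of $\F$ that meets both $S_0$ and $\bar S_0$, which exists because $\F$ is linked.
\end{itemize}
Always $\bar G\in\s\setminus\C$. We claim that $G$, and every $T\in\s\setminus\C$, meets every member of $\C_1\cup\C_2$. Indeed, $T$ meets the members of $\C$ because it is adjacent to none of them, and in the last case it meets $\bar S_0$ because $T\not\subseteq S_0$. The set $G$ has the property by choice in the last case. In the other cases it has it because no member of $\C$ is contained in $\bar G$.

For each $\mu\in\{1,2\}$ and $S\in\C_\mu$, give one qubit to each party in $S$, and call these qubits the block $(\mu,S)$. For $j=(j_1,j_2)$, let $|\chi_j\>$ be the sum of all the computational basis states that are constant on each block and in which, for each $\mu$, the values of the blocks $(\mu,S)$ add up to $j_\mu$ modulo $2$. Let $X_{\mu,S}$ flip all the qubits of the block $(\mu,S)$. It changes $j_\mu$, which gives the second half of (a). A product of Pauli $Z$ operators, one from each block $(\mu,S)$ with $S\in\C_\mu$, has eigenvalue $(-1)^{j_\mu}$ on $|\chi_j\>$. By the claim, such parity operators can be placed on $G$ or on any $T\in\s\setminus\C$. This proves (b).

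If $\C=\{S_0\}$, then $|\chi_{00}\>=|0\cdots0\>$, and the first half of (a) is clear. Otherwise each $S\in\C$ lies in a member of $\F$, namely the complement of a neighbour. The following operators are then local and fix $|\chi_{00}\>$: the products of two $Z$'s within a block, the two parity operators on $G$, and the products $X_{\mu,S}X_{\mu,S'}$ for $S,S'\in\C_\mu$ with a common neighbour. A vector fixed by the first two kinds is supported on the basis states occurring in $|\chi_{00}\>$. Any two members of $\C_\mu$ are joined by a walk of even length, so the third kind generates all flips of an even number of blocks for each $\mu$. This makes the amplitudes equal and proves (a).

For (c), let $O$ be Hermitian and act on $\bar S$, where $S\in\s$. If $S\in\C$, then $S\in\C_\mu$ for some $\mu$. The unitary $X_{\mu,S}$ commutes with $O$ and exchanges $|\eta_0\>$ and $|\eta_1\>$, so $\<\eta_1|O|\eta_0\>$ is real. If $S\notin\C$, the product of the two parity operators on $S$ commutes with $O$ and has opposite eigenvalues on $|\eta_0\>$ and $|\eta_1\>$, so $\<\eta_1|O|\eta_0\>=0$. Finally, for $S\in\C_2$ the operator $O=X_{2,S}$ is local in all the cases and gives a nonzero value. \hfill $\Box$

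\vspace{1em}

\noindent{\it Proof of Theorem \ref{thm-network}.} We place one copy of the vectors of Lemma \ref{lem-gadget} on each edge, and join $|\eta_0\>$ and $|\eta_1\>$ to the two ends of the edge by history states.

\emph{The construction.} Since $\F$ is linked, there is a sequence $F_1=G,F_2,\dots,F_q$ of members of $\F$ that covers $\n$ and has $F_t\cap F_{t+1}\neq\emptyset$ for $t<q$. Choose parties $v_t\in F_t\cap F_{t+1}$ for $t<q$, and $v_q\in F_q$. A \emph{route} is a pair $r=(e,j)$, where $e=(a,b)$ is an edge and $j\in\{0,1\}^2$. If $j_1=j_2$, its end is $h(r)=a$ and we put $\omega_r=w_e$. Otherwise $h(r)=b$ and $\omega_r=1$.

Each party holds its space from Lemma \ref{lem-gadget}, called the data, and a pointer register. The orthonormal basis of the pointer is labelled by three kinds of symbols: edges $e$, stamps $(a,t)$, and tokens $[r,t]$, where $1\leq t\leq q$. The final tokens $[r,q]$ and $[r',q]$ are identified when $h(r)=h(r')$.

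For a route $r=(e,j)$, let $u_{r,0}=(e,\dots,e)$. \emph{Step $t$} of $r$ writes the token $[r,t]$ at $v_t$ and the stamp $(h(r),t)$ at the other parties of $F_t$. It turns the string $u_{r,t-1}$ into $u_{r,t}$. We call these strings \emph{legal}. Each step overwrites the previous token, so each token occurs in exactly one legal string. Also $u_{r,q}$ depends only on $a=h(r)$, and we denote it by $u_a$. Define data vectors by
$$|\xi_{r,0}\>=\omega_r|\chi_j\>,\qquad|\xi_{r,t}\>=\bigotimes_{i\notin F_1\cup\dots\cup F_t}U_{j,i}\,|\chi_{00}\>\quad(t\geq1).$$
Then $|\xi_{r,t}\>=V_{r,t}|\xi_{r,t-1}\>$ for a unitary $V_{r,t}$ acting on $F_t$, and $|\xi_{r,q}\>=|\chi_{00}\>$. Let
$$|\Psi_a\>=|u_a\>|\chi_{00}\>+\sum_{r:\,h(r)=a}\ \sum_{t=0}^{q-1}|u_{r,t}\>|\xi_{r,t}\>.$$
These vectors are orthogonal, since distinct $|\Psi_a\>$ share only the strings $(e,\dots,e)$, where their data are orthogonal by Lemma \ref{lem-gadget}(b).

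\emph{Every $\rho\in R(\psi)$ is supported on the span of the $|\Psi_a\>$.} If a local operator $K$ annihilates all the $|\Psi_a\>$, then $\tr(\rho K^\dag K)=0$, so $K$ annihilates the support of $\rho$. Write a vector in that support as $|\phi\>=\sum_u|u\>|\phi_u\>$, where $u$ runs over all pointer strings. We claim the following.
\begin{enumerate}
\item[(i)] If $|\phi_u\>\neq0$, then on each member of $\F$ the string $u$ agrees with some legal string.
\item[(ii)] Let $r=(e,j)$, let $u$ agree with $u_{r,t-1}$ on $F_t$, and let $u'$ result from $u$ by step $t$ of $r$. Then $|\phi_{u'}\>=V_{r,t}|\phi_u\>$ if $t\geq2$, and $|\phi_{u'}\>=V_{r,1}Q_j|\phi_u\>$ if $t=1$.
\item[(iii)] $|\phi_{u_a}\>$ is a multiple of $|\chi_{00}\>$.
\end{enumerate}
Conditions (i) and (ii) say that certain local operators annihilate $|\phi\>$, so it suffices to check them for the $|\Psi_a\>$. This is clear for (i). For (ii) it follows because $u_{r,t-1}$ and $u_{r,t}$ are the only legal strings with their respective restrictions to $F_t$. Indeed, each of these restrictions contains a token, except that of $u_{r,0}$ to $G$, and all of $G$ is overwritten in step 1. For (iii), let $K$ be one of the operators in Lemma \ref{lem-gadget}(a), acting on $F$. Tensor it with the projector onto the pointer strings on $F$ that contain no edge symbol. If $u_{r,t}$ has no edge symbol on $F$, then $|\xi_{r,t}\>$ differs from $|\chi_{00}\>$ by unitaries outside $F$. So this local operator annihilates all the $|\Psi_a\>$, and hence $K|\phi_{u_a}\>=0$. This gives (iii).

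Next we show that $|\phi_u\>\neq0$ only for legal $u$. Suppose first that $u$ contains a token $[r,t]$, and let $D$ be the set of parties at which $u$ differs from $u_{r,t}$. By (i), the token is at $v_t$, and $D$ avoids $F_t$ and, if $t<q$, also $F_{t+1}$. By (ii) we can perform step $t+1$ if $t<q$, or undo step $t$ if $t\geq2$. The new string has a nonzero coefficient, contains the token $[r,t\pm1]$, and differs from $u_{r,t\pm1}$ exactly on $D$. Repeating this, we find that $D$ avoids all of $F_1,\dots,F_q$. So $D$ is empty.

Suppose next that $u$ contains a stamp but no token, and take a stamp $(a,t)$ in $u$ with $t$ maximal. By (i) it is held by a party of $F_t$. In every legal string containing this stamp, $v_t$ holds a token or a later stamp. This contradicts (i) for $F_t$. In the remaining case $u$ consists of edge symbols. By (i) it is constant on each member of $\F$, and so it is constant because $\F$ is linked.

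Now write $|\phi_{u_a}\>=c_a|\chi_{00}\>$. Going backwards with (ii) gives $|\phi_{u_{r,t}}\>=c_{h(r)}|\xi_{r,t}\>$ for $t\geq1$, and $Q_j|\phi_{(e,\dots,e)}\>=c_{h(r)}|\xi_{r,0}\>$ for $r=(e,j)$. Since $\sum_jQ_j=I$, we conclude that $|\phi\>=\sum_ac_a|\Psi_a\>$.

\emph{The conditions on $C$.} Let $O$ be Hermitian and act on $F\in\F$, and let $a\neq b$. Consider the matrix element of $O$ between a term $|u_{r,t}\>|\xi_{r,t}\>$ of $|\Psi_a\>$ and a term $|u_{r',t'}\>|\xi_{r',t'}\>$ of $|\Psi_b\>$. Suppose $(t,t')\neq(0,0)$. Stamps and tokens reveal the end of their route, so the two strings differ at every party of $G$. The matrix element therefore vanishes unless $F=G$ and the strings agree on $\bar G$. In that case both strings hold the same edge symbol $e$ throughout $\bar G$. So $r=(e,j)$ and $r'=(e,j')$ with $j\neq j'$, and the two data vectors differ from $|\chi_j\>$ and $|\chi_{j'}\>$ only by unitaries on $G$. The measurement on $\bar G$ in Lemma \ref{lem-gadget}(b) shows that the matrix element vanishes here too.

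If $t=t'=0$, the two constant strings must agree on $\bar F$, and so they are equal. Hence $\<\Psi_b|O|\Psi_a\>=0$ unless $a$ and $b$ are joined by an edge, and for $e=(a,b)$,
$$\<\Psi_b|O|\Psi_a\>=w_e\<\eta_1|O^e|\eta_0\>,\qquad O^e=\<e,\dots,e|O|e,\dots,e\>.$$
Here $O^e$ is a local Hermitian operator on the data, so $\<\eta_1|O^e|\eta_0\>$ is real by Lemma \ref{lem-gadget}(c). It follows that the reduced states of $\nu^{-1}\sum_{a,b}C_{ab}|\Psi_a\>\<\Psi_b|$ depend only on the numbers $C_{aa}$ and $\re(w_eC_{ab})$.

Conversely, the reduced states determine these numbers. The projector onto the final token with end $a$ gives $C_{aa}$. Next take a local $O$ with a nonzero value in Lemma \ref{lem-gadget}(c), and tensor it with the projector onto the symbol $e$ at one party of the member on which it acts. Its expectation is a nonzero multiple of $\re(w_eC_{ab})$ plus a combination of diagonal entries. Since $|\psi\>$ corresponds to the matrix with all entries $1$, the theorem follows. \hfill $\Box$

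\begin{theorem}\label{thm-dichotomy}
Let $\F$ be a fixed linked family.
\begin{enumerate}
\item Every UDP state is UDA, in all finite local dimensions, if and only if $\Gamma$ is connected.
\item Consider the problem of deciding whether a state is UDP, given its local dimensions and the list of its unnormalized amplitudes in $\mathbb{Q}(\i)$. This problem is in {\rm P} if $\Gamma$ is connected, and is {\rm coNP}-hard otherwise.
\end{enumerate}
In particular, for the $k$-party reduced states with $2\leq k<n$, both transitions occur between $k\leq n/2$ and $k>n/2$.
\end{theorem}
{\it Proof.} The connected case is given by Theorem \ref{thm-main} and Corollary \ref{cor-test}. Suppose $\Gamma$ is disconnected, and apply Theorem \ref{thm-network} to a directed cycle of length $N\geq3$ with all $w_e^2\neq1$. The pure states in $R(\psi)$ correspond to the matrices $C_{ab}=z_a\bar z_b$ with $|z_a|=1$. The condition on an edge $e=(a,b)$ then says that $C_{ab}\in\{1,w_e^{-2}\}$, and a choice of these values comes from some $z$ exactly when their product around the cycle is $1$. Hence
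\begin{equation}\label{eq-cycle}
|\psi\>\mbox{ is UDP}\iff\prod_{e\in J}w_e^2\neq1\mbox{ for every nonempty set $J$ of edges}.
\end{equation}

For the first statement, take $N=3$ and all $w_e=(5+12\i)/13$. This is not a root of unity, so $|\psi\>$ is UDP. The Hermitian matrix with unit diagonal and $C_{12}=C_{23}=C_{31}=-5\i/12$ is strictly diagonally dominant, hence positive definite, and it satisfies $\re(w_eC_{ab})=5/13$ on each edge. So $|\psi\>$ is not UDA.

For the second statement we use the NP-complete problem Exact Cover \cite{Ka72}: given nonempty sets $B_1,\dots,B_{N-1}\subseteq\{1,\dots,m\}$, decide whether some of them partition $\{1,\dots,m\}$. We may assume $N\geq3$. Write the $x$th prime congruent to $1$ modulo $4$ as $\pi_x\bar\pi_x$ with $\pi_x\in\mathbb{Z}[\i]$, and put $g_x=\pi_x/\bar\pi_x$. For $x\leq m$ these primes are bounded by a polynomial in $m$, so the $g_x$ can be found in polynomial time. They have modulus one, and they are multiplicatively independent by unique factorization in $\mathbb{Z}[\i]$. Give the edges the weights
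$$w_l=\prod_{x\in B_l}g_x\quad(l<N),\qquad w_N=\prod_{x=1}^mg_x^{-1}.$$
A nonempty set $J$ has $\prod_{l\in J}w_l^2=1$ exactly when it contains $N$ and its other elements index an exact cover. By Eq.(\ref{eq-cycle}), $|\psi\>$ is UDP if and only if there is no exact cover. For fixed $\F$ the local dimensions are $O(N)$, and each amplitude of $\sum_a|\Psi_a\>$ is $0$, $1$ or a weight. So this vector can be written down in polynomial time. \hfill $\Box$

\section{Application in distributed consensus}

Suppose that $n$ agents share $|\psi\>$, and that the members of any group $S\in\s$ are able to act jointly. A \emph{consensus protocol} assigns to each $S$ a measurement $\{E^S_j\}_j$ on $\h_S$, which may use ancillas and is thus a general POVM. We require that any two disjoint groups obtain the same outcome with probability one, without communicating. When the groups are single agents and the measurements are projective, this is the task considered in \cite{FDY08}.

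\begin{theorem}
Suppose $\Gamma$ is connected. The largest number of outcomes that occur with positive probability in a consensus protocol is $\Sch_\F(\psi)$. Thus a protocol with a nonconstant outcome exists if and only if $|\psi\>$ is not UDA. If $\Gamma$ is also not bipartite, the largest Shannon entropy of the agreed outcome equals the largest von Neumann entropy of a state in $R(\psi)$.
\end{theorem}
{\it Proof.} Schmidt projectors, completed by an outcome of probability zero, form a consensus protocol. Conversely, take any protocol and adjacent $S,T$. For $j\neq j'$ the positive operator $E^S_jE^T_{j'}$ has expectation zero, so it annihilates $|\psi\>$. Hence
$$E^S_j|\psi\>=E^S_jE^T_j|\psi\>=E^T_j|\psi\>,\qquad E^S_jE^S_{j'}|\psi\>=E^S_jE^T_{j'}|\psi\>=\delta_{jj'}E^S_j|\psi\>.$$
The first equation shows that $E^S_j$ preserves $\K_S$ and that $E^S_j|\psi\>$ does not depend on $S$. By (F1), the second shows that the restrictions to $\K_S$ are pairwise orthogonal projectors. The nonzero restrictions are therefore Schmidt projectors. This proves the first claim, and the second follows from Theorem \ref{thm-main}.

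If $\Gamma$ is not bipartite, Proposition \ref{prop-structure} shows that the distribution of the outcome is a coarse-graining of the distribution $p$ in Corollary \ref{cor-elliptope}. Its entropy is at most $H(p)$, and the finest Schmidt projectors attain this value. \hfill $\Box$

\vspace{1em}

In particular, for $n\geq3$ single agents, the irreducible $n$-party correlation of a pure state is exactly the amount of randomness on which they can agree with certainty.

\section{Conclusion}

We have classified the families of reduced states for which determinability of a pure state among pure states implies determinability among all states. For a linked family this holds precisely when the disjointness graph is connected. In that case a generalized Schmidt decomposition is the only obstruction, it can be detected by linear algebra, and all the compatible states have an explicit form. In the other case the two notions separate, and no efficiently checkable criterion for UDP exists unless ${\rm P}={\rm NP}$.

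Two questions remain. The state to be determined is pure throughout this paper, so the second problem of \cite{FDY08}, on mixed states, is not addressed; partial results are in \cite{QQC26}. Also, our equivalence and our hardness result both concern exact reduced states. It would be interesting to know which parts of the dichotomy persist when these are given only approximately.

\end{document}
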